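\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ass}[Thm]{Assumption}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FL}{\mathcal{F}^\Lambda}
\newcommand{\ST}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\given}{\,\middle|\,}
\newcommand{\RO}[2]{\llbracket #1,#2\llbracket}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{On a Short Proof of the Stochastic Representation Theorem for Meyer-measurable Processes}
\author{Claude}
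\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bank and Besslich which represents a Meyer-measurable process through the running suprema of another one, integrated against a random measure that may have atoms. The hypotheses and conclusions are unchanged. The original proof constructs and analyzes optimal divided stopping times for a family of stopping problems. We work with the values of these problems and never need an optimizer. An exhaustion argument bounds the increments of the value from below, the section theorem bounds them from above, and adding up the two bounds leads to the representation.
\end{abstract}

\begin{description}
\item[Keywords:] Stochastic representation, Meyer-$\sigma$-fields, Optimal stopping, Exhaustion argument.
\end{description}

\section{Introduction}

Let $\Lambda$ be a Meyer-$\sigma$-field, $\mu$ a random measure on the time axis and $g_t(\ell)$ a random field which increases in $\ell$. The representation problem for a $\Lambda$-measurable process $X$ asks for a $\Lambda$-measurable process $L$ with
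\begin{equation}\label{eq:rep}
X_S=\E\left[\int_{[S,\infty)}g_t\Big(\sup_{v\in[S,t]}L_v\Big)\,\mu(\md t)\given\FL_S\right]
\end{equation}
for all $\Lambda$-stopping times $S$.

Bank and El Karoui \cite{BK04} solved this problem for the optional $\sigma$-field and for $\mu$ without atoms and with full support. A variant which follows their proof is given in \cite{HTZ21}. Bank and Besslich \cite[Theorem 2.16]{BB18} removed all three restrictions and identified the maximal solution. These proofs study the problem of maximizing
\[
\E\left[X_T+\int_{[S,T)}g_t(\ell)\,\mu(\md t)\right]\quad\text{over $\Lambda$-stopping times }T\ge S,
\]
and they follow its optimizers as the level $\ell$ varies. In the generality of \cite{BB18}, optimizers may exist only as divided stopping times. The proof there therefore builds a field of Snell envelopes which is pathwise continuous in $\ell$, constructs a monotone family of optimal divided stopping times, compares these with the passage times of $L$, and establishes a disintegration formula (Lemmas 5.1 and 5.4 and Proposition 5.5 of \cite{BB18}). These steps occupy most of that paper.

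Our purpose is to show that they can all be omitted. Let $V(\ell)\in\R$ be the value of the above problem and put $\bar L_t=\sup_{v\in[S,t]}L_v$. We prove directly that, for $a<b$,
\[
\E\int_{\{t\ge S:\,\bar L_t<a\}}\big(g_t(b)-g_t(a)\big)\mu(\md t)\le V(b)-V(a)\le\E\int_{\{t\ge S:\,\bar L_t\le b\}}\big(g_t(b)-g_t(a)\big)\mu(\md t).
\]
The first inequality holds because, at level $a$, any stopping time can be postponed without loss to one at which $L\ge a$. The second holds because, at level $b$, nothing is gained by going beyond a stopping time at which $L>b$. Along a fine grid of levels both bounds telescope to the same limit, and \eqref{eq:rep} follows once the behaviour of $V$ at $\pm\infty$ is known. Atoms of $\mu$ need no separate treatment. We use no path regularity of $X$ or of the Snell envelopes, and no decomposition of supermartingales. Beyond basic facts on stopping times, we import the section theorem and the existence of Snell envelopes; both are also used in \cite{BB18}.

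Several ingredients are not new. The definition of $L$, the proof of maximality and the plan of integrating the value over the levels come from \cite{BK04}, with roots in the theory of Gittins indices \cite{Wh80,EKK94}. The postponement is carried out by the exhaustion argument known from the Hahn decomposition and from the ordering principle of Br\'ezis and Browder \cite{BrBr76}. Brunk and Johansen \cite{BJ70} use Hahn decompositions on lattices of sets to construct derivatives of signed measures. A related maximality argument occurs in \cite[Proposition B.6]{BB18}, as one step in locating the optimal divided stopping times. Our monotone choice of almost optimal times is the lattice argument of Topkis \cite{To78}. What we add is the direct proof of the two-sided estimate, and the observation that it replaces the analysis of optimizers.

Section \ref{sec:problem} describes the setting and states the theorem. Section \ref{sec:upper} bounds all solutions from above, and Section \ref{sec:exist} shows that this bound is a solution. Three technical lemmas are proved in the appendix.

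\section{The Representation Problem}\label{sec:problem}

We work on a complete probability space $(\Omega,\mathbb F,\PP)$ with a filtration $\F=(\F_t)_{t\ge0}$ which satisfies the usual conditions, and we put $\F_\infty=\bigvee_t\F_t$. We fix a $\PP$-complete Meyer-$\sigma$-field $\Lambda$ between the predictable and the optional $\sigma$-field of $\F$. By \cite[Theorem 5, p.~509]{Le80}, this is any $\sigma$-field on $\Omega\times[0,\infty)$ which lies between these two and is generated by c\`adl\`ag processes.

\subsection{Tools for Meyer-$\sigma$-fields}

The following material is due to Lenglart \cite{Le80} and El Karoui \cite{EK81}; see \cite{BB18b} for a survey. A process $Z$ indexed by $[0,\infty]$ is called $\Lambda$-measurable if its restriction to finite times is $\Lambda$-measurable and $Z_\infty$ is $\F_\infty$-measurable. A map $S:\Omega\to[0,\infty]$ is a \emph{$\Lambda$-stopping time} if $\{(\omega,t):S(\omega)\le t<\infty\}\in\Lambda$. We write $\ST$ for the set of these times and $\FL_S$ for the $\sigma$-field generated by the values $Z_S$ of all $\Lambda$-measurable $Z$. A real-valued $\Lambda$-measurable $Z$ is of \emph{class $(D^\Lambda)$} if $(Z_T)_{T\in\ST}$ is uniformly integrable.

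By its definition, $\ST$ contains the constants and is stable under $\wedge$, $\vee$ and increasing limits. Let $S_A$ equal $S$ on $A$ and $\infty$ elsewhere. Then \cite[Theorem 4, p.~505]{Le80}
\[
\FL_S=\{A\in\F_\infty:S_A\in\ST\},\qquad S\in\ST.
\]
For $S\le T$ in $\ST$ we have $\FL_S\subset\FL_T$ and $\{S<T\}\in\FL_S$. If also $S\le U\in\ST$ and $A\in\FL_S$, then the pasted time $T\one_A+U\one_{A^c}=T_A\wedge U_{A^c}$ belongs to $\ST$. We use these facts without comment.

\begin{Thm}[{Section theorem, \cite[Theorem 1, p.~506]{Le80}}]\label{thm:section}
Let $B\in\Lambda$ have projection $\pi(B)$ on $\Omega$, and let $\varepsilon>0$. Then some $R\in\ST$ has its graph $\{(\omega,R(\omega)):R(\omega)<\infty\}$ in $B$ and satisfies $\PP(R<\infty)>\PP(\pi(B))-\varepsilon$.
\end{Thm}

In particular, a $\Lambda$-measurable process is determined up to indistinguishability by its values at the finite $\Lambda$-stopping times.

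\begin{Thm}[{Snell envelope, \cite[Theorem 2.28, p.~126]{EK81}}]\label{thm:snell}
For every $Z$ of class $(D^\Lambda)$ there is a $\Lambda$-measurable process $\hat Z$ with
\[
\hat Z_S=\esssup_{T\in\ST,\,T\ge S}\E[Z_T\mid\FL_S]\quad\text{a.s.},\qquad S\in\ST.
\]
\end{Thm}

\begin{Rem}
The reference assumes $Z\ge0$, and the signed case follows at once. The difference $M$ of the envelopes of $Z_\infty^+\one_{\{t=\infty\}}$ and $Z_\infty^-\one_{\{t=\infty\}}$ satisfies $M_T=\E[Z_\infty\mid\FL_T]$. The process $N=Z-M$ vanishes at $\infty$, so $N_T^+=N_{T'}$ for $T'=T_{\{N_T\ge0\}}$. Hence we obtain $\hat Z$ by adding $M$ to the envelope of $N^+$.
\end{Rem}

\subsection{Notation}

For $S\in\ST$, let $\ST_{\ge S}=\{T\in\ST:T\ge S\}$, and let $\ST_{>S}$ consist of those $T\in\ST_{\ge S}$ with $T>S$ on $\{S<\infty\}$. Relations between random variables or events are meant almost surely. Stochastic intervals such as $\RO ST=\{(\omega,t):S(\omega)\le t<T(\omega)\}$ are subsets of $\Omega\times[0,\infty)$. We set $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$.

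The d\'ebut $D(\omega)=\inf\{t:(\omega,t)\in B\}$ of a set $B\in\Lambda$ is an $\F$-stopping time \cite[IV.50]{DM78}. Thus $\llbracket0,D\rrbracket$ and $\rrbracket D,\infty\llbracket$ are predictable and belong to $\Lambda$. It follows that the running supremum $\sup_{v\in[S,t]}L_v$ of a $\Lambda$-measurable $L$ is $\Lambda$-measurable: it exceeds $\ell$ exactly on $B\,\cup\,\rrbracket D,\infty\llbracket$, where $B=\{L>\ell\}\cap\RO S\infty$.

\subsection{The data of the problem}

The next two assumptions are those of \cite{BB18}, and they are in force throughout.

\begin{Ass}\label{ass:g}
\begin{enumerate}[(i)]
\item $\mu$ is a random Borel measure on $[0,\infty)$ for which $\mu([0,t])$ is finite and $\F_t$-measurable for each $t\geq 0$.
\item For all $(\omega,t)$, the map $\ell\mapsto g_t(\omega,\ell)$ is a continuous, strictly increasing bijection of $\R$. For all $\ell\in\R$, the process $g(\ell)$ is progressively measurable and $\E\int_{[0,\infty)}|g_t(\ell)|\,\mu(\md t)<\infty$.
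\end{enumerate}
\end{Ass}

\begin{Ass}\label{ass:X}
The process $X$ is $\Lambda$-measurable and of class $(D^\Lambda)$, with $X_\infty=0$. Moreover:
\begin{enumerate}[(a)]
\item If $S_n\in\ST$ announce a predictable time $S$, that is, $S_n\uparrow S$ and $S_n<S$ on $\{S>0\}$, then $\limsup_n\E[X_{S_n}]\le\E[X_S]$.
\item If $S\in\ST$, $S_n\in\ST_{\ge S}$ and $\mu([S,S_n))\to0$ a.s., then $\limsup_n\E[X_{S_n}]\le\E[X_S]$.
\item If $S\in\ST$ and $\mu([S,\infty))=0$ a.s., then $X_S=0$.
\end{enumerate}
\end{Ass}

Conditions (a) and (b) together are the \emph{$\Lambda$-$\mu$-upper-semicontinuity in expectation} of \cite{BB18}. We put $g_t(\pm\infty)=\pm\infty$ and
\[
m(\md\omega,\md t)=\PP(\md\omega)\,\mu(\omega,\md t),\qquad
Z^\ell_t=X_t+\int_{[0,t)}g_s(\ell)\,\mu(\md s),\quad t\in[0,\infty],\ \ell\in\R.
\]
The measure $m$ may be infinite, but each $g(\ell)$ is $m$-integrable. The integral in $Z^\ell$ is adapted, left-continuous and dominated by an integrable random variable. So $Z^\ell$ is $\Lambda$-measurable and of class $(D^\Lambda)$, and it has a Snell envelope $\hat Z^\ell$.

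\subsection{The Main Theorem}

For $S\le T$ in $\ST$, let $\Gamma_{S,T}=\{\PP(\mu([S,T))>0\mid\FL_S)>0\}$. We denote by $\ell_{S,T}$ the $\FL_S$-measurable random variable which is $\infty$ off $\Gamma_{S,T}$, is finite on $\Gamma_{S,T}$, and solves
\begin{equation}\label{eq:lST}
\E[X_S-X_T\mid\FL_S]=\E\left[\int_{[S,T)}g_t(\ell_{S,T})\,\mu(\md t)\given\FL_S\right]\quad\text{on }\Gamma_{S,T}.
\end{equation}
Here the right side is defined by localizing on the sets $\{|\ell_{S,T}|\le n\}\in\FL_S$.

\begin{Thm}[{Bank and Besslich \cite[Theorem 2.16]{BB18}}]\label{thm:main}
Under Assumptions \ref{ass:g} and \ref{ass:X}, the variables $\ell_{S,T}$ exist and are a.s.\ unique. Up to indistinguishability, there is exactly one $\Lambda$-measurable process $L$ with values in $[-\infty,\infty]$ such that
\begin{equation}\label{eq:essinf}
L_S=\essinf_{T\in\ST_{>S}}\ell_{S,T}\quad\text{for all finite }S\in\ST.
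\end{equation}
For every $S\in\ST$, this process satisfies
\begin{equation}\label{eq:int}
\E\left[\int_{[S,\infty)}\Big|g_t\Big(\sup_{v\in[S,t]}L_v\Big)\Big|\,\mu(\md t)\right]<\infty
\end{equation}
and the representation \eqref{eq:rep}. If another $\Lambda$-measurable process $\tilde L$ satisfies \eqref{eq:rep} and \eqref{eq:int} for every $S\in\ST$, then $\tilde L_S\le L_S$ for all finite $S\in\ST$.
\end{Thm}

The hypotheses on $X$ have separate roles in the proof. Condition (a) lets us pass to increasing limits of stopping times. Condition (b) rules out a gain from waiting where $\mu$ has no mass, and it determines the value of the stopping problems as $\ell\downarrow-\infty$. Condition (c) is needed only as $\ell\uparrow\infty$. The Snell envelopes serve only to aggregate the right side of \eqref{eq:essinf} into a process.

\section{An upper bound for all solutions}\label{sec:upper}

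We first relate $\ell_{S,T}$ to the gain from waiting until $T$. The proof is in Appendix \ref{app:A}.

\begin{Lem}\label{lem:lST}
For $S\le T$ in $\ST$, the variable $\ell_{S,T}$ exists and is a.s.\ unique. For every $\ell\in\R$,
\begin{equation}\label{eq:level}
\{\ell\le\ell_{S,T}\}=\big\{\E[Z^\ell_T\mid\FL_S]\le Z^\ell_S\big\}.
\end{equation}
\end{Lem}

For any $S\in\ST$ we abbreviate $\ell_S=\essinf_{T\in\ST_{>S}}\ell_{S,T}$. Note that $\ell_S=\infty$ on $\{S=\infty\}$.

\begin{Cor}\label{cor:test}
For $S\in\ST$ and $\ell\in\R$ we have $\{\ell\le\ell_S\}=\{\hat Z^\ell_S=Z^\ell_S\}$. This event has probability one if and only if $\E[Z^\ell_T]\le\E[Z^\ell_S]$ for all $T\in\ST_{\ge S}$.
\end{Cor}

\begin{proof}
By \eqref{eq:level},
\[
\{\ell\le\ell_S\}=\Big\{\esssup_{T\in\ST_{>S}}\E[Z^\ell_T\mid\FL_S]\le Z^\ell_S\Big\}.
\]
The event on the right does not change if $T$ ranges over $\ST_{\ge S}$. Indeed, such a $T$ agrees with $T_{\{S<T\}}\in\ST_{>S}$ on $\{S<T\}\in\FL_S$, and with $S$ elsewhere. This proves the first claim. In the second, ``only if'' follows by taking expectations. For ``if'', apply the inequality to $T\one_A+S\one_{A^c}$ with $A=\{\E[Z^\ell_T\mid\FL_S]>Z^\ell_S\}$ to get $\PP(A)=0$.
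\end{proof}

The next argument is taken from \cite[Theorem 1]{BK04}.

\begin{Pro}\label{pro:max}
If a $\Lambda$-measurable $\tilde L$ satisfies \eqref{eq:rep} and \eqref{eq:int} for every $S\in\ST$, then $\tilde L_S\le\ell_S$ for all finite $S\in\ST$.
\end{Pro}

\begin{proof}
Let $q\in\Q$ and $T\in\ST_{>S}$. On $A=\{\tilde L_S\ge q\}\in\FL_S$, the supremum of $\tilde L$ over $[S,t]$ is at least $q$, and for $t\ge T$ it is at least the supremum over $[T,t]$. Using \eqref{eq:rep} at $S$ and at $T$, we find
\[
X_S\ge\E\left[\int_{[S,T)}g_t(q)\,\mu(\md t)+X_T\given\FL_S\right]\quad\text{on }A.
\]
So $q\le\ell_{S,T}$ on $A$ by \eqref{eq:level}. As $q$ and $T$ were arbitrary, the claim follows.
\end{proof}

\section{Construction of a solution}\label{sec:exist}

We now show that the bound $\ell_S$ is attained. We begin with the values of the stopping problems and their limits, then define $L$, and finally express the increments of the value through $L$. The time $S\in\ST$ is fixed but arbitrary, and it may take the value $\infty$.

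\subsection{The values of a family of stopping problems}

For $\ell\in\R$ and $T\in\ST_{\ge S}$ put
\[
J_\ell(T)=\E[X_T]+\int_{\RO ST}g(\ell)\,\md m,\qquad V(\ell)=\sup_{T\in\ST_{\ge S}}J_\ell(T).
\]
These numbers are finite, since $c=\sup_{T\in\ST}\E|X_T|<\infty$. For $T,U\in\ST_{\ge S}$ and real $\ell,a,b$, the definition gives
\begin{align}
J_\ell(T\wedge U)+J_\ell(T\vee U)&=J_\ell(T)+J_\ell(U),\label{eq:modular}\\
J_b(T)-J_a(T)&=\int_{\RO ST}\big(g(b)-g(a)\big)\,\md m.\label{eq:shift}
\end{align}

Assumption \ref{ass:X}(a) extends from announcing sequences to all increasing ones. This is proved in Appendix \ref{app:usc}.

\begin{Lem}\label{lem:usc}
If $T_n\uparrow T$ in $\ST$, then $\limsup_n\E[X_{T_n}]\le\E[X_T]$. If in addition $T_n\ge S$, then $\limsup_nJ_\ell(T_n)\le J_\ell(T)$ for all $\ell\in\R$.
\end{Lem}

At very low levels it is nearly optimal to stop at once, and at very high levels never to stop. To state this, put
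\[
W(\ell)=V(\ell)-J_\ell(\infty)=\sup_{T\in\ST_{\ge S}}\Big(\E[X_T]-\int_{\RO T\infty}g(\ell)\,\md m\Big).
\]

\begin{Lem}\label{lem:limits}
We have $V(\ell)\to\E[X_S]$ as $\ell\downarrow-\infty$, and $W(\ell)\to0$ as $\ell\uparrow\infty$.
\end{Lem}

\begin{proof}
The function $V$ is non-decreasing with $V\ge\E[X_S]$, and $W$ is non-increasing with $W\ge0$. So we only need upper bounds along the integers.

\emph{Monotone almost optimal times.} Call $T\in\ST_{\geq S}$ $\delta$-optimal for $\ell$ if $J_\ell(T)\ge V(\ell)-\delta$. For $a<b$, the difference \eqref{eq:shift} increases with $T$. Together with \eqref{eq:modular} at level $a$, this yields
\[
J_a(T\wedge U)+J_b(T\vee U)\ge J_a(T)+J_b(U).
\]
Hence, if $T$ is $\delta$-optimal for $a$ and $U$ is $\delta'$-optimal for $b$, then $T\wedge U$ and $T\vee U$ are $(\delta+\delta')$-optimal for $a$ and $b$, respectively. Fix $\varepsilon>0$, and for each integer $k\ne0$ let $U_k$ be $\varepsilon2^{-|k|}$-optimal for $k$. By induction on $n\ge1$,
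\[
T_{-n}=U_{-1}\wedge\dots\wedge U_{-n}\quad\text{and}\quad T_n=U_1\vee\dots\vee U_n
\]
are $\varepsilon$-optimal for $-n$ and $n$, respectively.

\emph{Low levels.} For $n\ge k\ge1$,
\begin{equation}\label{eq:low}
\E[X_S]\le V(-n)\le\varepsilon+\E[X_{T_{-n}}]+\int_{\RO S{T_{-n}}}g(-k)\,\md m.
\end{equation}
The intervals $\RO S{T_{-n}}$ decrease to a set $B$. Letting $n\to\infty$ gives $\int_Bg(-k)\,\md m\ge-2c-\varepsilon$ for all $k$. Since $g(-k)\downarrow-\infty$, we get $m(B)=0$. For each $\omega$, the intervals $[S,T_{-n})$ are either all equal or eventually bounded, and bounded intervals have finite measure. Thus $\mu([S,T_{-n}))\to0$ a.s. The integral in \eqref{eq:low} tends to $0$, so Assumption \ref{ass:X}(b) gives $\lim_nV(-n)\le\varepsilon+\E[X_S]$.

\emph{High levels.} For $n\ge k\ge1$,
\begin{equation}\label{eq:high}
0\le W(n)\le\varepsilon+\E[X_{T_n}]-\int_{\RO{T_n}\infty}g(k)\,\md m.
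\end{equation}
The intervals $\RO{T_n}\infty$ decrease to $\RO T\infty$, where $T=\lim_nT_n\in\ST$. So $\int_{\RO T\infty}g(k)\,\md m\le c+\varepsilon$ for all $k$, which forces $m(\RO T\infty)=0$. Then $X_T=0$ by Assumption \ref{ass:X}(c), and the integral in \eqref{eq:high} tends to $0$. Lemma \ref{lem:usc} gives $\lim_nW(n)\le\varepsilon$.
\end{proof}

\subsection{Definition of the solution}

As in \cite{BK04,BB18}, we take for $L$ the highest level at which it is optimal to stop immediately. Rational levels suffice, so any versions of the Snell envelopes will do.

\begin{Lem}\label{lem:L}
The process $L_t=\sup\{q\in\Q:\hat Z^q_t=Z^q_t\}$ is $\Lambda$-measurable and satisfies \eqref{eq:essinf}. For $R\in\ST_{\ge S}$ and $\ell\in\R$,
\begin{equation}\label{eq:signal}
L_R\ge\ell\ \text{ on }\{R<\infty\}\quad\Longleftrightarrow\quad J_\ell(U)\le J_\ell(R)\ \text{ for all }U\in\ST_{\ge R}.
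\end{equation}
\end{Lem}

\begin{proof}
The supremum is countable, so $L$ is $\Lambda$-measurable. The first part of Corollary \ref{cor:test} gives $L_R=\sup\{q\in\Q:q\le\ell_R\}=\ell_R$ for every $R\in\ST$. The second part gives \eqref{eq:signal}, because $J_\ell(U)-J_\ell(R)=\E[Z^\ell_U]-\E[Z^\ell_R]$.
\end{proof}

A passage time of $L$ need not be a $\Lambda$-stopping time, and the level need not be reached at that time. The following consequence of the section theorem, proved in Appendix \ref{app:section}, is a sufficient substitute.

\begin{Lem}\label{lem:section}
For $B\in\Lambda$ there is a non-increasing sequence $R_n\in\ST$ with graphs in $B$ such that, up to an evanescent set,
\[
\bigcup_n\RO{R_n}\infty=\{(\omega,t):(\omega,s)\in B\text{ for some }s\le t\}.
\]
\end{Lem}

\subsection{Verification of the representation}

Write $\bar L_t=\sup_{v\in[S,t]}L_v$ on $\RO S\infty$. Sets such as $\{\bar L<a\}$ are understood as subsets of this interval. The following estimate is the main step.

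\begin{Pro}\label{pro:key}
For real $a<b$,
\begin{equation}\label{eq:key}
\int_{\{\bar L<a\}}\big(g(b)-g(a)\big)\,\md m\ \le\ V(b)-V(a)\ \le\ \int_{\{\bar L\le b\}}\big(g(b)-g(a)\big)\,\md m.
\end{equation}
\end{Pro}

\begin{proof}
\emph{Lower bound.} Take any $T_0\in\ST_{\ge S}$, and choose successively $T_n\in\ST_{\ge T_{n-1}}$ with
\[
J_a(T_n)\ge\max\Big\{J_a(T_{n-1}),\ \sup_{U\in\ST_{\ge T_{n-1}}}J_a(U)-\frac1n\Big\}.
\]
Let $R=\lim_nT_n$. The numbers $J_a(T_n)$ increase, so Lemma \ref{lem:usc} gives $J_a(R)\ge J_a(T_n)$ for all $n\ge0$. Every $U\in\ST_{\ge R}$ competes at each step, whence $J_a(U)\le J_a(T_n)+1/n\le J_a(R)+1/n$ for all $n\geq 1$. By \eqref{eq:signal}, $L_R\ge a$ on $\{R<\infty\}$. Therefore $\{\bar L<a\}\subset\RO SR$, and \eqref{eq:shift} yields
\[
V(b)\ge J_b(R)=J_a(R)+\int_{\RO SR}\big(g(b)-g(a)\big)\,\md m\ge J_a(T_0)+\int_{\{\bar L<a\}}\big(g(b)-g(a)\big)\,\md m.
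\]
Now take the supremum over $T_0$.

\emph{Upper bound.} Apply Lemma \ref{lem:section} to $B=\{L>b\}\cap\RO S\infty$. We obtain $R_n\in\ST_{\ge S}$ with $L_{R_n}>b$ on $\{R_n<\infty\}$, such that $\RO S{R_n}$ decreases to $\{\bar L\le b\}$ up to an evanescent set. For $T\in\ST_{\ge S}$, \eqref{eq:modular} and \eqref{eq:signal} give
\[
J_b(T)-J_b(T\wedge R_n)=J_b(T\vee R_n)-J_b(R_n)\le0.
\]
Hence, by \eqref{eq:shift},
\[
J_b(T)\le J_b(T\wedge R_n)\le V(a)+\int_{\RO S{R_n}}\big(g(b)-g(a)\big)\,\md m.
\]
Take the supremum over $T$, and let $n\to\infty$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:lST} provides the variables $\ell_{S,T}$. The process $L$ of Lemma \ref{lem:L} satisfies \eqref{eq:essinf}, which determines it by the section theorem. Proposition \ref{pro:max} shows that it dominates every solution. It remains to prove \eqref{eq:int} and \eqref{eq:rep}.

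Fix $a<b$, and put $\xi=(\bar L\vee a)\wedge b$ and $a_i=a+i(b-a)/n$ for $0\le i\le n$. Adding \eqref{eq:key} over the pairs $a_i<a_{i+1}$, we see that $V(b)-V(a)$ lies between the $m$-integrals over $\RO S\infty$ of
\[
\sum_{i=0}^{n-1}\one_{\{\bar L<a_i\}}\big(g(a_{i+1})-g(a_i)\big)\quad\text{and}\quad\sum_{i=0}^{n-1}\one_{\{\bar L\le a_{i+1}\}}\big(g(a_{i+1})-g(a_i)\big).
\]
In either sum the indicators increase with $i$. At each $(\omega,t)$ the sum thus telescopes to $g(b)-g(a_j)$, where $j$ is the first index with indicator one, or $j=n$ if there is none. In all cases $|a_j-\xi|\le(b-a)/n$. So both sums converge pointwise to $g(b)-g(\xi)$ as $n\to\infty$, and they lie between $0$ and $g(b)-g(a)$. Dominated convergence gives
\[
V(b)-V(a)=\int_{\RO S\infty}\big(g(b)-g(\xi)\big)\,\md m,
\]
which we rewrite as
\[
\int_{\RO S\infty}g\big((\bar L\vee a)\wedge b\big)\,\md m=V(a)-W(b).
\]

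Let $b\uparrow\infty$. The integrands increase and are bounded below by the integrable $g(a)$. By Lemma \ref{lem:limits}, $g(\bar L\vee a)$ is therefore integrable over $\RO S\infty$, with integral $V(a)$. Now let $a\downarrow-\infty$. The functions $g(\bar L\vee a)$ decrease to $g(\bar L)$, and their integrals converge to the finite number $\E[X_S]$ by the same lemma. Monotone convergence gives \eqref{eq:int} and
\[
\E[X_S]=\E\left[\int_{[S,\infty)}g_t\Big(\sup_{v\in[S,t]}L_v\Big)\,\mu(\md t)\right].
\]

This holds for every $S\in\ST$, and $L$ does not depend on $S$. We may thus replace $S$ by $S_A$ with $A\in\FL_S$. Since $X_\infty=0$, this inserts the factor $\one_A$ in both expectations, which proves \eqref{eq:rep}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:lST}}\label{app:A}

Write $\Gamma=\Gamma_{S,T}$, $\Delta=\E[X_S-X_T\mid\FL_S]$ and $H(\ell)=\int_{[S,T)}g_t(\ell)\,\mu(\md t)$. By dominated and monotone convergence, $H$ is a.s.\ an increasing homeomorphism of $\R$ on $\{\mu([S,T))>0\}$, and it is the zero function elsewhere. Regard $H$ as a random element of the Polish space $C(\R)$, let $K$ be its regular conditional law given $\FL_S$, and put
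\[
G(\ell)=\int h(\ell)\,K(\md h).
\]
Almost surely, $K$ is carried by functions of the two kinds just described, $h(k)$ is $K$-integrable for all integers $k$, and $K(h\ne0)>0$ exactly on $\Gamma$. The same two convergence theorems show that $G$ is an increasing homeomorphism of $\R$ on $\Gamma$ and vanishes off $\Gamma$. Moreover, $G(\eta)=\E[H(\eta)\mid\FL_S]$ for every real $\FL_S$-measurable $\eta$.

On $\Gamma$, equation \eqref{eq:lST} therefore has the unique solution $\ell_{S,T}=G^{-1}(\Delta)$. There $\ell\le\ell_{S,T}$ is equivalent to $G(\ell)\le\Delta$. This shows that $\ell_{S,T}$ is $\FL_S$-measurable. It also proves \eqref{eq:level} on $\Gamma$, because $G(\ell)-\Delta=\E[Z^\ell_T\mid\FL_S]-Z^\ell_S$.

Off $\Gamma$ we have $\ell_{S,T}=\infty$ and $G=0$, so we must show that $A=\{\Delta<0\}\setminus\Gamma$ is a null set. The time $U=T\one_A+S\one_{A^c}$ satisfies $\mu([S,U))=0$ a.s. Assumption \ref{ass:X}(b) for the constant sequence $S_n=U$ gives $\E[\Delta\one_A]=\E[X_S-X_U]\ge0$. Hence $\PP(A)=0$.\qed

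\section{Proofs of the remaining lemmas of Section \ref{sec:exist}}

\subsection{Proof of Lemma \ref{lem:usc}}\label{app:usc}

The second claim follows from the first by dominated convergence, as $\RO S{T_n}$ increases to $\RO ST$. We prove the first in two steps.

\emph{Reduction to an announcing sequence.} Let $A=\{T_n<T\text{ for all }n\}$. Choose finite positive constants $c_n\uparrow\infty$ with $\PP(c_n<T_n<\infty)\to0$. The times
\[
U_n=(T_n)_{\{T_n<T\}}\wedge c_n\in\ST
\]
announce $U=T_A$. The variables $X_{T_n}-X_T$ and $(X_{U_n}-X_U)\one_A$ agree outside the event $\{c_n<T_n<\infty\}\cup(\{T_n<T\}\setminus A)$, whose probability tends to $0$. By uniform integrability it suffices to prove, for $C=A$, that
\begin{equation}\label{eq:local}
\limsup_n\E\big[(X_{U_n}-X_U)\one_C\big]\le0.
\end{equation}
For $k\ge n$ we have $T_n\wedge c_k\le U_k$, so $T_n\wedge c_k$ is $\FL_{U_k}$-measurable. Hence all $T_n$, and with them $A$, are measurable for the $\sigma$-field generated by the algebra $\bigcup_k\FL_{U_k}$. So $A$ can be approximated in probability by sets from this algebra. By uniform integrability again, it suffices to prove \eqref{eq:local} for fixed $k$ and $C\in\FL_{U_k}$.

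\emph{Localization.} Put $f(u)=\E[X_u\one_{C^c}]$ for real $u>c_k$. There are numbers $c_k<u_n<u$ with $u_n\uparrow u$ and $f(u_n)\to f(u)$. This is true for any real function: if $u$ admits no such sequence, then $(u,f(u))$ is the leftmost point of the graph of $f$ in some open rectangle with rational corners, and this happens for at most countably many $u$.

The $\Lambda$-stopping times $U_n\one_C+u_n\one_{C^c}$, $n\ge k$, announce $U\one_C+u\one_{C^c}$, which is therefore predictable. Assumption \ref{ass:X}(a) gives
\[
\limsup_n\Big(\E\big[(X_{U_n}-X_U)\one_C\big]+f(u_n)-f(u)\Big)\le0,
\]
and \eqref{eq:local} follows.\qed

\subsection{Proof of Lemma \ref{lem:section}}\label{app:section}

Let $D$ be the d\'ebut of $B$. For rational $r\ge0$, the set $B_r=B\cap\llbracket0,D+r\rrbracket$ belongs to $\Lambda$. Theorem \ref{thm:section} with $\varepsilon=1/k$ gives $R_{r,k}\in\ST$ with graph in $B_r$. Outside a single null set, whenever $\omega\in\pi(B_r)$, some $R_{r,k}(\omega)$ is finite and hence at most $D(\omega)+r$. Enumerate the times $R_{r,k}$ and let $R_n$ be the minimum of the first $n$. The graph of $R_n$ lies in $B$, which gives the inclusion ``$\subset$''.

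Conversely, let $(\omega,s)\in B$ and $s\le t$, with $\omega$ outside the null set. If $s=D(\omega)$, take $r=0$. Otherwise take a rational $r$ with $0<r\le t-D(\omega)$. In both cases $\omega\in\pi(B_r)$ and $D(\omega)+r\le t$. Hence $R_n(\omega)\le t$ for some $n$.\qed

\end{document}
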